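\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\begin{document}

\title{A closed formula for the Cooper-Krushkal projector}
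\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the Cooper-Krushkal projector $P_n$ as a product of $n-1$ explicit periodic complexes, each made from the cube of resolutions of one circle laid across the strands. This gives a short proof, over $\Z$, of Hogancamp's theorem that colored $\sltwo$ link homology is a finitely generated module over a polynomial ring, and of his description of $P_n$ in terms of a bounded complex. Earlier proofs obtain the periodicity by showing that an obstruction vanishes, inside an induction which also computes the endomorphisms of the projectors. Here the required map is a dot on the circle.
\end{abstract}

\maketitle

\section{Introduction}

The colored $\sltwo$ link homology of B.~Cooper and V.~Krushkal \cite{CK12} usually has infinite rank, because the complex $P_n$ which categorifies the Jones-Wenzl projector is unbounded. M.~Hogancamp \cite{Hog19} proved that this homology is nevertheless finitely generated over a polynomial ring. The hard part of his theorem is to show that $P_n$ can be assembled periodically from a bounded complex. In this paper we write down such a periodic complex, and check with Reidemeister moves that it is the projector.

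\subsection{A formula for the projector}
We denote vertical stacking of complexes by juxtaposition. A complex on $k$ strands is regarded as a complex on $n\geq k$ strands by adding vertical strands on the right. The homological and quantum shifts are $t$ and $q$, and we put $\lambda_k=t^{2-2k}q^{2k}$. The indeterminate $u_k$ has the corresponding bidegree $(2-2k,2k)$.

Lay a circle over $n$ vertical strands. Deforming the complex of this diagram by a variable $y$ and truncating gives a bounded complex $T_n$. It has two commuting endomorphisms, the variable $y$ and a dot $x$ on the circle, and the birth of the circle is a chain map $v:1_n\to T_n$. The definitions are in \S\ref{subsec-circle}. Omitting grading shifts, put
\begin{align*}
C_n&=\Cone\Big(1_n^{\oplus n}\xrightarrow{\ v,\ yv,\ \ldots,\ y^{n-2}v,\ xv\ }T_n\Big),\\
\Pi_n&=\Cone\Big(1_n^{\oplus n}[u_n]\xrightarrow{\ v,\ yv,\ \ldots,\ y^{n-2}v,\ (x-u_ny^{n-1})v\ }T_n[u_n]\Big)
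\end{align*}
for $n\geq 2$. Thus $C_n$ is bounded, and $\Pi_n$ is $\Z[u_n]\otimes C_n$ with a differential $d+u_n\partial_n$, where $\partial_n$ is a closed endomorphism of $C_n$ of bidegree $(2n-1,-2n)$.

\begin{theorem}\label{thm-formula}
The bounded complex $K_n:=C_2C_3\cdots C_n$ kills turnbacks, and
\[
P_n\ \simeq\ \Pi_2\Pi_3\cdots\Pi_n\ =\ \Z[u_2,\ldots,u_n]\otimes K_n\quad\text{with differential}\quad d+\sum_{k=2}^n u_k\partial_k .
\]
\end{theorem}

\subsection{The polynomial action}
On this model of $P_n$, let $U_k$ be multiplication by $u_k$ for $2\leq k\leq n$, and let $U_1$ be the dot at the lower left endpoint. These are commuting chain maps.

\begin{corollary}\label{cor-Q}
Put $Q_n:=P_{n-1}C_n$. Then:
\begin{enumerate}
\item $P_n\simeq \Z[u_n]\otimes Q_n$ with differential $d+u_n\partial_n$.
\item $\Cone(U_n)\simeq Q_n$, and $\Cone(U_k)\simeq Q_kP_n$ for $2\leq k\leq n$.
\item $Q_2Q_3\cdots Q_n$ is homotopy equivalent to the bounded complex $K_n$.
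\end{enumerate}
\end{corollary}

Proposition \ref{prop-symmetric} identifies $Q_n$ with the convolution which has this name in \cite{Hog19}. The next result characterizes the $U_k$ up to sign and homotopy, so they too agree with the maps constructed there.

\begin{theorem}\label{thm-ext}
The abelian group $\bigoplus_{i+j\leq 2}\Ext^{i,j}(P_n,P_n)$ is free, with basis $\Id,U_1,\ldots,U_n$.
\end{theorem}

\subsection{Application to link homology}
Let $H_{\sltwo}(L)$ be the Cooper-Krushkal homology of $L$, with the conventions of \cite{Hog19} (see \S\ref{subsec-module}). We deduce the main theorem of that paper.

\begin{theorem}[Hogancamp]\label{thm-link}
Suppose the components of a framed, oriented link $L\subset\R^3$ have colors $n_1,\ldots,n_r$. The maps $U_k$ make $H_{\sltwo}(L)$ into a finitely generated bigraded module over
\[
R(L)=\bigotimes_{i=1}^r\Z[u_1,\ldots,u_{n_i}],
\]
and the isomorphism class of this module depends only on $L$.
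\end{theorem}

\subsection{Connection to earlier work}
In \cite[\S 3]{Hog19}, $Q_n$ is made by attaching one more term to a truncation of the Cooper-Krushkal recursion. The obstruction to doing so lies in $\Ext^{3-2n,2n}(P_{n-1},P_{n-1})$. It is shown to vanish by simplifying the endomorphism complex of $P_{n-1}$ through equivariant deformation retracts, which in turn requires $Q_2,\ldots,Q_{n-1}$. Further retracts then produce the bounded complex. Hogancamp's later version for Soergel bimodules \cite{Hog18} uses Jucys-Murphy braids in place of the recursion, but the key map again comes from an induction interleaved with a computation of endomorphisms. In the present proof there is no obstruction to consider. Boundedness and the strict polynomial action hold by definition, and Theorem \ref{thm-formula} is proved without knowing anything about $\Ext(P_n,P_n)$.

Several ingredients are borrowed. The description of $Q_n$ as a cone involving a Jucys-Murphy braid is in \cite[\S 3.8]{Hog19} and \cite{Hog18}. Periodic cones of the form $\Cone(\alpha-u\rho)$ come from these papers and from the categorical diagonalization of Elias-Hogancamp \cite{EH17}. Our use of Markov moves in \S\ref{subsec-ext} follows \cite{Hog18}, and the argument that $U_k$ slides past a crossing up to sign follows \cite[\S 4.2]{Hog19}. The deformation by $y$ and its crossing change maps are due to Batson-Seed \cite{BS15} and Gorsky-Hogancamp \cite{GH22}; see also \cite{Sano26}.

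The formula itself was suggested by the conjectures of Gorsky-Negu\c{t}-Rasmussen \cite{GNR21}. One should think of $T_n$ as the tautological bundle on the Hilbert scheme of $n$ points in the plane, and of $P_n$ as the chart on which $1,y,\ldots,y^{n-1}$ is a basis. Elias \cite{Eli18} has proposed a complex of Soergel bimodules for this bundle, with multiplicities similar to ours. Ballinger-Gorsky-Hogancamp-Wang \cite{BGHW25} showed that, in deformed stable homology in characteristic zero, the $u_k$ are the coefficients expressing $x$ as a polynomial in $y$. We use no results from these papers. What we believe is new is the use of the circle to construct the periodicity, and the resulting formula.

We take as known the basic properties of Bar-Natan's tangle complexes and the existence of $P_n$. We do not revisit the other topics of \cite{Hog19}, such as its finite link homologies or its model for $\Ext(P_n,P_n)$ in all degrees.

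\subsection{Organization of the paper}
Conventions and standard facts are collected in \S\ref{sec-background}. In \S\ref{sec-formula} we construct $T_n$ and prove Theorems \ref{thm-formula} and \ref{thm-ext}. Theorem \ref{thm-link} is proved in \S\ref{sec-link}. The appendix \S\ref{sec-appendix} contains the one lemma on infinite complexes which we need.

\section{Tangle complexes and projectors}\label{sec-background}

\subsection{Bar-Natan's categories}
We work over $\Z$ in the dotted cobordism categories of \cite{BN05}. Objects are finite direct sums of $q$-shifted crossingless tangles. Morphisms are matrices of dotted cobordisms, modulo neck cutting and the relations that a sphere is $0$, a dotted sphere is $1$, and two dots on one component give $0$. A saddle has degree $1$ and a dot has degree $2$. A dot at an endpoint of a tangle commutes with all morphisms. Put $A=\Z[x]/(x^2)$. The birth and the dotted birth of a circle together give the \emph{delooping} isomorphism $\varnothing\oplus q^2\varnothing\cong q\,{\bigcirc}$ \cite{BN07}.

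Differentials have degree $+1$. Apart from the auxiliary complexes $O[y]$ and $L_k$ of \S\ref{subsec-circle}, all complexes are bounded above. Our subcomplexes are always termwise direct summands, so they give exact triangles in the homotopy category. We write $\HOM(B,C)$ for the bigraded complex of maps. Its homology $\Ext^{i,j}(B,C)$ consists of homotopy classes of chain maps $t^iq^jB\to C$, and we abbreviate $H(C)=\Ext(1_n,C)$.

The product $BC$ has $B$ on top. Let $\cu_i$ be the tangle with a cup joining the top points $i$ and $i+1$, let $\ca_i$ be its reflection, and put $e_i=\cu_i\ca_i$. Let $\Tr(C)$ be $q$ times the closure of the rightmost strand of $C$, and define $\Tr'(C)$ in the same way using the leftmost strand.

Morphisms between two crossingless tangles are given by a copy of $A$ for each circle obtained by gluing them together \cite{Kh02}. This gives the usual natural isomorphisms
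\begin{equation}\label{eq-adjunction}
\begin{gathered}
H(C)\cong H(\Tr C),\qquad \Ext(C\sqcup 1,C\sqcup 1)\cong\Ext(C,C)\otimes A,\\
\Ext(Ba,C)\cong\Ext(B,Ca^\vee),
\end{gathered}
\end{equation}
where $\sqcup$ places tangles side by side. In the last, which holds up to a shift in $q$, the tangle $a$ is crossingless and $a^\vee$ is its reflection in a horizontal line.

\subsection{Crossings}
We normalize the crossing complexes as
\[
\sigma_i=(t\inv q\,e_i\to 1),\qquad\qquad \sigma_i\inv=(1\to tq\inv e_i),
\]
with saddles as differentials. For a positive braid $\beta$, let $\iota:1\to\beta$ be the inclusion of the resolution in which all crossings are vertical. By Reidemeister invariance \cite{BN05}, the $\sigma_i^{\pm1}$ satisfy the braid group relations up to homotopy equivalence, and
\begin{gather}
\Tr(\sigma_1)\simeq\Tr'(\sigma_1)\simeq 1_1,\qquad \Tr(\sigma_1\inv)\simeq q^21_1\qquad\text{(on two strands)},\label{eq-markov}\\
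\sigma_i\cu_i\simeq t\inv q^2\cu_i,\qquad\qquad \sigma_i\sigma_{i\pm1}\cu_i\simeq t\inv q\,\cu_{i\pm1}.\label{eq-cup}
\end{gather}
The Jucys-Murphy braids are $J_1=1$ and $J_k=\sigma_{k-1}\cdots\sigma_1\sigma_1\cdots\sigma_{k-1}$. From (\ref{eq-cup}) we get
\begin{equation}\label{eq-JM}
J_n\cu_i\simeq t^{-2}q^2\,\cu_iJ_{n-2}\quad(i\leq n-2),\qquad\qquad J_{n-1}J_n\cu_{n-1}\simeq\lambda_n\cu_{n-1}.
\end{equation}
For the second equivalence, note that $J_{n-1}J_n$ is the product of $\sigma_{n-1}^2$ and the braid in which the last two strands travel together around the others. On the cup these contribute $t^{-2}q^4$ and $(t\inv q)^{2n-4}$.

For a crossing $c$ of a diagram, let $\eta_c$ be the saddle at $c$ which goes against the differential, with the usual Koszul sign. It has bidegree $(-1,2)$. The $\eta_c$ anticommute and square to zero. By neck cutting,
\begin{equation}\label{eq-dot}
d\eta_c+\eta_cd=x_p+x_{p'},
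\end{equation}
where $x_p$ and $x_{p'}$ are dots on one of the strands through $c$, just before and just after $c$.

\subsection{Turnbacks and projectors}
A complex on $n$ strands is \emph{made of turnbacks} if all of its diagrams have fewer than $n$ through strands. A complex $C$ \emph{kills turnbacks from below} if $C\cu_i\simeq0$ for all $i$, and \emph{from above} if $\ca_iC\simeq0$ for all $i$. It \emph{kills turnbacks} if both hold.

\begin{theorem}[\cite{CK12,Roz14}]\label{thm-CK}
There is a complex $P_n$ which kills turnbacks, and a chain map $\iota:1_n\to P_n$ whose cone is homotopy equivalent to a complex made of turnbacks.
\end{theorem}

As in \cite{Hog19}, our $P_n$ is bounded above, so it is the dual of the complex in \cite{CK12}.

\begin{lemma}\label{lemma-absorb}
Suppose $C$ kills turnbacks from below and $Z$ is made of turnbacks. Then $CZ\simeq0$ and $\Ext(Z,C)=0$. Consequently $\iota$ induces
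\[
C\simeq CP_n,\qquad C\simeq C\beta\quad\text{for positive braids }\beta,\qquad \Ext(P_n,C)\cong H(C).
\]
The reflected statements hold for complexes which kill turnbacks from above.
\end{lemma}
\begin{proof}
Each diagram $a$ in $Z$ begins with a cup, as does $a^\vee$. So $Ca\simeq0$, and $\Ext(a,C)=0$ by (\ref{eq-adjunction}). Now apply Lemma \ref{lemma-filtered}.
\end{proof}

It follows that $C\simeq C\beta\inv$ as well.

\section{The periodic projector}\label{sec-formula}

\subsection{A circle across $n$ strands}\label{subsec-circle}
Fix $n\geq2$. Add a strand numbered $0$ to the left of $1_n$, and put
\[
O\ =\ \Tr'\big(\sigma_0\inv\sigma_1\inv\cdots\sigma_{n-1}\inv\,\sigma_{n-1}\cdots\sigma_1\sigma_0\big)\ =\ q\ \
\begin{tikzpicture}[baseline=-.5ex,scale=.75,thick]
\foreach \p in {0,1,3} \draw (\p,-1.2)--(\p,1.2);
\draw[white,line width=5pt,rounded corners=8pt] (-.7,-.45) rectangle (3.7,.45);
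\draw[rounded corners=8pt] (-.7,-.45) rectangle (3.7,.45);
\node at (2,0) {$\cdots$};
\node at (.35,.8) {\scriptsize $c_1$}; \node at (1.35,.8) {\scriptsize $c_2$}; \node at (3.35,.8) {\scriptsize $c_n$};
\node at (.35,-.85) {\scriptsize $c_1'$}; \node at (1.35,-.85) {\scriptsize $c_2'$}; \node at (3.35,-.85) {\scriptsize $c_n'$};
\end{tikzpicture}
\]
The circle meets strand $k$ in the crossings $c_k=\sigma_{k-1}\inv$ and $c_k'=\sigma_{k-1}$. Let $x$ be a dot on the left arc of the circle, and put
\[
\eta=\sum_{k=1}^n(-1)^k(\eta_{c_k}-\eta_{c_k'}).
\]
Let $r:1_2\to\sigma\inv\sigma$ be the Reidemeister II equivalence. It has two components: the identity map to the vertical resolution, and a map to $ee$. Define $v:1_n\to O$ by creating a circle on the left and pushing it across the strands with $n$ copies of $r$. By delooping,
\begin{equation}\label{eq-deloop}
(v,xv):1_n\oplus q^21_n\to O\quad\text{is a homotopy equivalence.}
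\end{equation}

\begin{lemma}\label{lemma-eta}
We have $\eta^2=0$, $d\eta+\eta d=0$ and $\eta v=0$.
\end{lemma}
\begin{proof}
The first is clear. The signs in $\eta$ alternate around the circle, so the dots given by (\ref{eq-dot}) cancel in pairs. This proves the second.

For the third it suffices to show $(\eta_c-\eta_{c'})r=0$, where $c,c'$ are the crossings of $\sigma\inv\sigma$. By (\ref{eq-dot}), the differential of this map is $r$ times the difference of the dots at the two ends of the left strand. That difference is zero on $1_2$. So $(\eta_c-\eta_{c'})r$ is a cycle of homological degree $-1$ in $\HOM(1_2,\sigma\inv\sigma)\simeq\HOM(1_2,1_2)$, and hence a boundary. There are no chains in degree $-2$, so it is zero.
\end{proof}

Let $y$ be an indeterminate of bidegree $(2,-2)$; we also write $y$ for the shift $t^2q^{-2}$. By the lemma, $O[y]=\Z[y]\otimes O$ is a complex with differential $d+y\eta$, and $y^jv$ and $xv$ are chain maps into it.

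For a resolution $a$ of $O$, let $z_k(a)$ be the number of crossings among $c_1,\ldots,c_k$ which are resolved vertically, that is, as $1$ in the braid word. Put
\[
L_k=\bigoplus_a y^{z_k(a)}\Z[y]\otimes a,\qquad\text{so that}\qquad O[y]=L_0\supset L_1\supset\cdots\supset L_n .
\]
Each $L_k$ is a subcomplex, because $d$ never increases $z_k$ and $\eta$ increases it by at most one. Note that $y^kv$ lands in $L_k$.

\begin{definition}\label{def-main}
Define bounded complexes
\begin{align*}
T_n&=O[y]/L_n=\bigoplus_a\Z[y]/(y^{z_n(a)})\otimes a,\\
S_n&=y^{1-n}\Cone\Big(\bigoplus_{j=0}^{n-2}y^j1_n\xrightarrow{\ v,\ yv,\ \ldots,\ y^{n-2}v\ }T_n\Big).
\end{align*}
Since $y^{1-n}q^2=\lambda_n$, the maps $y^{n-1}v$ and $xv$ give degree zero chain maps $\rho_n:1_n\to S_n$ and $\alpha_n:\lambda_n1_n\to S_n$. Put
\[
C_n=\Cone(\alpha_n),\qquad\qquad \Pi_n=\Cone\big(\alpha_n-u_n\rho_n:\ \lambda_n1_n[u_n]\to S_n[u_n]\big).
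\]
\end{definition}

The map $\partial_n$ of the introduction is the projection of $C_n$ onto $t\inv\lambda_n1_n$, followed by $-\rho_n$.

\subsection{The maps $\rho_n$ and $\alpha_n$}
The complex $L_k/yL_k$ has one summand $y^{z_k(a)}a$ for each resolution $a$. The only parts of the differential which survive in it are $y\eta$ at $c_1,\ldots,c_k$ and $d$ at the other crossings. Reversing the arrow in this way turns $\sigma\inv$ into $(tq\inv e\to y1)=y\sigma$, up to a sign which can be absorbed into the term $e$. Thus
\begin{equation}\label{eq-switch}
L_k/yL_k\ \cong\ y^k\cdot(\text{the complex $O$ with $c_1,\ldots,c_k$ changed to positive crossings}).
\end{equation}

\begin{lemma}\label{lemma-JM}
For $1\leq k\leq n$ there is an equivalence $L_{k-1}/L_k\simeq y^{k-1}J_k$ which takes $y^{k-1}v$ to $\pm\iota$, up to homotopy.
\end{lemma}
\begin{proof}
The complex $L_{k-1}/L_k$ is the quotient of $L_{k-1}/yL_{k-1}$ in which $c_k$ is resolved vertically. Up to the shift $y^{k-1}$, it is therefore
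\[
\Tr'\big(\sigma_0\cdots\sigma_{k-2}\,[\sigma_k\inv\cdots\sigma_{n-1}\inv\sigma_{n-1}\cdots\sigma_k]\,\sigma_{k-1}\cdots\sigma_0\big).
\]
The components of $y^{k-1}v$ which survive are those in which $c_1,\ldots,c_k$, and hence also $c_1',\ldots,c_k'$, are vertical. So $y^{k-1}v$ is the birth of the circle, followed by $\iota$ outside the bracket and the Reidemeister II equivalences which create the bracket. Removing the bracket leaves $\Tr'(\beta)$, where
\[
\beta=\sigma_0\cdots\sigma_{k-2}\sigma_{k-1}\sigma_{k-2}\cdots\sigma_0\ \simeq\ \sigma_{k-1}\cdots\sigma_1\sigma_0\sigma_1\cdots\sigma_{k-1}.
\]
By (\ref{eq-markov}), $\Tr'(\beta)\simeq J_k$. The birth followed by $\iota$ spans the chains of bidegree $(0,0)$ in $\HOM(1_n,\Tr'\beta)$, so it generates $H^{0,0}(\Tr'\beta)$. Likewise $\iota$ generates $H^{0,0}(J_k)$, and this group is $\Z$ because there are no chains of bidegree $(-1,0)$. An equivalence matches the two generators up to sign.
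\end{proof}

\begin{corollary}\label{cor-S}
\begin{enumerate}
\item For $m\geq n$, the map $\rho_nP_m:P_m\to S_nP_m$ is an equivalence.
\item If a complex $N$ on $n-1$ strands kills turnbacks from below, then $NS_n\simeq NJ_n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Up to shift, $\Cone(\rho_n)$ is the cone of the map $(v,yv,\ldots,y^{n-1}v)$ into $T_n$. It has a filtration whose subquotients are the cones of $y^{k-1}v:y^{k-1}1_n\to L_{k-1}/L_k$ for $1\leq k\leq n$. These are shifts of $\Cone(\iota:1\to J_k)$, which $P_m$ kills by Lemma \ref{lemma-absorb}. This proves (1).

The complex $S_n$ is filtered in the same way, except that the piece for $k=n$ is the subcomplex $y^{1-n}L_{n-1}/L_n\simeq J_n$. The other pieces are killed by $N$. This proves (2).
\end{proof}

\begin{lemma}\label{lemma-split}
Put $\cu=\cu_{n-1}$. The map $\alpha_n\cu:\lambda_n\cu\to S_n\cu$ has a left inverse up to homotopy.
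\end{lemma}
\begin{proof}
Set $y=0$ and project onto the second summand in (\ref{eq-deloop}). This gives a chain map
\[
\pi:O[y]/yL_n\to q^21_n,\qquad\text{with}\qquad \pi\circ xv=\Id,\qquad\pi\circ y^jv=0\quad(j\geq0).
\]
Next, use (\ref{eq-switch}) and pull the cup through the circle with (\ref{eq-cup}):
\[
(L_n/yL_n)\cu\ \cong\ y^n\Tr'(\sigma_0\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_0)\,\cu\ \simeq\ y^{n-1}\,\cu\Tr'(\sigma_0\cdots\sigma_{n-3}\sigma_{n-3}\cdots\sigma_0).
\]
The last complex lies in homological degrees at least $(2n-2)-(2n-4)=2$. Since $q^2\cu$ lies in degree $0$, the restriction of $\pi\cu$ to $(L_n/yL_n)\cu$ is null-homotopic. Hence $\pi\cu$ factors up to homotopy through $T_n\cu$. It vanishes on the maps $y^jv\cu$, so it extends further to the cone $y^{n-1}S_n\cu$. Shifted by $y^{1-n}$, this extension is a left inverse of $\alpha_n\cu$.
\end{proof}

\subsection{Proof of the formula}

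\begin{proposition}\label{prop-K}
The complex $K_n=C_2\cdots C_n$ kills turnbacks from below.
\end{proposition}
\begin{proof}
There is nothing to prove for $K_1=1_1$. Assume the claim for $N=K_{n-1}$. Then $K_n$ is the cone of $N\alpha_n:\lambda_nN\to NS_n$, and $NS_n\simeq NJ_n$ by Corollary \ref{cor-S}. For $i\leq n-2$, both $N\cu_i$ and $NJ_n\cu_i$ are contractible, by (\ref{eq-JM}). For $\cu=\cu_{n-1}$ we have
\[
NS_n\cu\ \simeq\ NJ_n\cu\ \simeq\ NJ_{n-1}J_n\cu\ \simeq\ \lambda_nN\cu .
\]
So $N\alpha_n\cu$ may be viewed as an element $f$ of the ring $E=\Ext^{0,0}(N\cu,N\cu)$. By Lemma \ref{lemma-split}, $gf=1$ for some $g\in E$. Since $N$ is bounded, $E$ is a finitely generated abelian group. Left multiplication by $g$ is surjective on $E$, hence injective, and $g(fg-1)=0$. Thus $f$ is invertible and $K_n\cu\simeq0$.
\end{proof}

\begin{lemma}\label{lemma-telescope}
Let $k\geq2$, and let $\alpha:\lambda_kN\to S$ and $\rho:N\to S$ be maps of complexes on $n$ strands such that $\rho P_n$ is an equivalence. Then $\Pi=\Cone(\alpha-u_k\rho:\lambda_kN[u_k]\to S[u_k])$ satisfies $\Pi P_n\simeq NP_n$.
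\end{lemma}
\begin{proof}
Consider the cone of $\rho:N\to S\subset\Pi$. Without the components $\alpha$, it is isomorphic to $\bigoplus_{j\geq0}\lambda_k^j\Cone(\rho)$, and these components lower $j$ by one. So $P_n$ kills this cone, by Lemma \ref{lemma-filtered}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
Filter $\Pi_2\cdots\Pi_n$ by total degree in the $u_k$. The pieces are finite sums of shifts of $K_n$, so this complex kills turnbacks from below, by Proposition \ref{prop-K} and Lemma \ref{lemma-filtered}. Also $\Pi_kP_n\simeq P_n$ for $2\leq k\leq n$, by Corollary \ref{cor-S} and Lemma \ref{lemma-telescope}. Therefore
\[
\Pi_2\cdots\Pi_n\ \simeq\ \Pi_2\cdots\Pi_nP_n\ \simeq\ P_n .
\]
Finally, $K_n$ is obtained from this complex by taking the cones of $u_2,\ldots,u_n$ in turn, so it also kills turnbacks from above.
\end{proof}

From now on $P_n$ denotes the model $\Pi_2\cdots\Pi_n$, with $\iota$ transported along the equivalence.

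\begin{proof}[Proof of Corollary \ref{cor-Q}]
Statement (1) says that $P_n=P_{n-1}\Pi_n$. The map $U_k$ is termwise split injective, so its cone is equivalent to its cokernel $Q_k\Pi_{k+1}\cdots\Pi_n$. This cone kills turnbacks, so it is also equivalent to $Q_k\Pi_{k+1}\cdots\Pi_nP_n\simeq Q_kP_n$. This proves (2). Statement (3) follows by induction from $K_{n-1}P_{n-1}\simeq K_{n-1}$.
\end{proof}

\subsection{Endomorphisms of low degree}\label{subsec-ext}
Put $X_n^\pm=\sigma_{n-1}^{\pm1}\cdots\sigma_1^{\pm1}$, so that $J_nX_n^-\simeq X_n^+$. Let $N$ be $K_{n-1}$ or $P_{n-1}$. In both cases $NC_n$ kills turnbacks, so $NC_n\simeq NC_nX_n^-$. By Corollary \ref{cor-S},
\begin{equation}\label{eq-coxeter}
NC_n\ \simeq\ \Cone\big(\lambda_nNX_n^-\to NX_n^+\big)
\end{equation}
for some chain map.

\begin{proof}[Proof of Theorem \ref{thm-ext}]
Write $H_s=\bigoplus_{i+j=s}H^{i,j}$. On any $H(C)$, the dots at the upper left and lower left endpoints act in the same way, and all the maps below commute with this action of $U_1$.

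Take $N=K_{n-1}$. By (\ref{eq-markov}) and Lemma \ref{lemma-absorb}, $\Tr(NX_n^+)\simeq K_{n-1}$ and $\Tr(NX_n^-)\simeq q^2K_{n-1}$. So (\ref{eq-coxeter}) gives exact sequences
\[
H_{s-4}(K_{n-1})\to H_s(K_{n-1})\to H_s(K_n)\to H_{s-3}(K_{n-1}).
\]
By induction, $H(K_n)$ agrees with $H(K_1)=A$ for $s\leq2$. That is, it has a basis $g,U_1g$ in this range, with $g$ of bidegree $(0,0)$.

Now restore the variables one at a time. Put $M_k=\Pi_2\cdots\Pi_kC_{k+1}\cdots C_n$, so that $M_1=K_n$, $M_n=P_n$ and $M_k/u_kM_k=M_{k-1}$. We have exact sequences
\[
H_{s-1}(M_{k-1})\to H_{s-2}(M_k)\xrightarrow{u_k}H_s(M_k)\to H_s(M_{k-1})\to H_{s-1}(M_k).
\]
Suppose that $H(M_{k-1})$ has a basis $g,U_1g,\ldots,U_{k-1}g$ for $s\leq2$. If $s<0$ or $s=1$, then every class in $H_s(M_k)$ is divisible by all powers of $u_k$. Such a class is zero, because $M_k$ is bounded above and $u_k$ lowers homological degree. The sequences for $s=0$ and $s=2$ now show that $g$ lifts uniquely, and that $g,U_1g,\ldots,U_kg$ is a basis of $H(M_k)$ for $s\leq2$.

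Finally, $\Ext(P_n,P_n)\cong H(P_n)$ by Lemma \ref{lemma-absorb}. The ring $\Ext^{0,0}(P_n,P_n)$ is additively infinite cyclic, so it is generated by its unit, and $g$ corresponds to $\pm\Id$.
\end{proof}

\subsection{Comparison with the symmetric sequence}
This subsection shows that our $Q_n$ has the form by which it is defined in \cite{Hog19}. It is not needed for Theorem \ref{thm-link}.

Put $N=P_{n-1}$ and $a_i=e_{n-1}e_{n-2}\cdots e_{n-i}$. On $a_{n-1}=\cu_{n-1}\ca_1$, let $x'$ be a dot on the arc ending at the first top point, and let $x''$ be a dot on the cap. The \emph{symmetric Cooper-Krushkal sequence} is
\[
q^{2n}Na_0\to\cdots\to q^{n+1}Na_{n-1}\xrightarrow{x'-x''}q^{n-1}Na_{n-1}\to\cdots\to qNa_1\to Na_0,
\]
where the unlabeled maps are saddles. A \emph{convolution} of it is the direct sum of its terms, shifted by $t^{1-2n},\ldots,t\inv,t^0$, with a differential consisting of the internal differentials, the displayed maps, and possibly longer arrows to the right.

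\begin{proposition}\label{prop-symmetric}
$Q_n$ is homotopy equivalent to a convolution $Q_n'$ of this sequence. Corollary \ref{cor-Q}(1) also holds for $Q_n'$, with $-\partial_n$ the identity map from the first term to the last.
\end{proposition}
\begin{proof}
Expand the crossings in (\ref{eq-coxeter}). All resolutions of $X_n^\pm$ other than the $a_i$ are killed by $N$. Removing them by Gaussian elimination \cite{BN07} gives a convolution $Q_n'\simeq Q_n$ with the required terms and saddles, and with some chain map $f$ in the middle. By (\ref{eq-adjunction}) and Theorem \ref{thm-ext}, $f$ is homotopic to $bx'+cx''$ for some integers $b,c$. Conjugating the differential by $\Id\pm h$, where $h$ is the homotopy, makes them equal.

The next saddle $s:qNa_{n-1}\to Na_{n-2}$ satisfies $0\simeq sf=(b+c)sx'$. Since $a_{n-2}\cu_1=\cu_{n-1}$, the isomorphisms (\ref{eq-adjunction}) take $sx'$ to $U_1\in\Ext(P_{n-1},P_{n-1})$, which has infinite order. So $b=-c$.

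In $Q_n'\cu_1$, the terms $Na_i\cu_1$ with $i<n-2$ are contractible. Removing them leaves four terms
\[
M\to M\sqcup{\bigcirc}\to M\sqcup{\bigcirc}\to M,\qquad M=N\cu_{n-1},
\]
with $x''$ acting on the circle. Delooping and cancelling the outer terms leaves a shift of the cone of $c\cdot\Id_M$. This must be contractible, and $\Ext^{0,0}(M,M)=\Z$, so $c=\pm1$. Changing the sign of the first $n$ terms if necessary gives $f=x'-x''$.

For the last claim, $\Z[u_n]\otimes Q_n'$ kills turnbacks by Lemma \ref{lemma-filtered}. It has the form in Lemma \ref{lemma-telescope}, where $S$ consists of all terms of $Q_n'$ but the first, and $\rho$ includes the last. So it is equivalent to $NP_n\simeq P_n$.
\end{proof}

\section{The action on link homology}\label{sec-link}

\subsection{Moving the projector past a strand}
Put $P=P_n$ and $X^\pm=X_{n+1}^\pm$. These are the two ways for one strand to cross $n$ others.

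\begin{lemma}\label{lemma-slide}
There are equivalences $\phi^\pm:(P\sqcup1)X^\pm\to X^\pm(1\sqcup P)$ and signs $\e_{n,k}$, the same for $X^+$ and $X^-$, such that $\phi^\pm U_k\simeq\e_{n,k}U_k\phi^\pm$ for $1\leq k\leq n$.
\end{lemma}
\begin{proof}
Put $W^\pm=(P\sqcup1)X^\pm(1\sqcup P)$. A turnback on either side of $X^\pm$ can be pulled across the strand, and is then killed by the projector on the other side. By Lemma \ref{lemma-filtered}, $\iota$ therefore induces equivalences
\[
(P\sqcup1)X^\pm\longrightarrow W^\pm\longleftarrow X^\pm(1\sqcup P),
\]
and these define $\phi^\pm$. We must compare the actions $U_k'$ and $U_k''$ of $u_k$ on the upper and lower projectors of $W^\pm$. For $k=1$, equation (\ref{eq-dot}) gives $U_1'\simeq-U_1''$, since the dots at the two left endpoints of $P$ are homotopic.

Let $k\geq2$. As $X^\pm$ is invertible, the first equivalence gives
\[
\Ext(W^\pm,W^\pm)\cong\Ext(P\sqcup1,P\sqcup1)\cong\Ext(P,P)\otimes A .
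\]
By Theorem \ref{thm-ext}, the part of bidegree $(2-2k,2k)$ is $\Z$, generated by $U_k'$. By symmetry it is also generated by $U_k''$. So $U_k'\simeq\e^\pm U_k''$ on $W^\pm$, for some signs $\e^\pm$.

Multiply on the right by $P_{n+1}$. The maps $W^-\to(P\sqcup1)(1\sqcup P)\to W^+$ given by the vertical resolutions then become equivalences, and they commute with $U_k'$ and $U_k''$. If $\e^+\neq\e^-$, it follows that $2U_k'$ is null-homotopic on
\[
(P\sqcup1)(1\sqcup P)P_{n+1}\ \simeq\ (P\sqcup1)P_{n+1}\ \simeq\ (P\sqcup1)\Pi_{n+1}P_{n+1}\ \simeq\ (P\sqcup1)\Pi_{n+1}=P_{n+1}.
\]
These equivalences leave the first factor alone, so $2U_k\simeq0$ on $P_{n+1}$. This contradicts Theorem \ref{thm-ext}.
\end{proof}

\subsection{The module of a link}\label{subsec-module}
Let $D$ be a blackboard framed diagram of $L$, with one marked point on each component. Replace the $i$-th component by $n_i$ parallel strands with alternating orientations. At its marked point insert a box containing $P_{n_i}$, pointing in the direction of the component. Planar composition, with the usual overall shift given by the signs of the crossings, produces a complex of closed diagrams. Applying $\HOM(\varnothing,-)$ gives a complex $C(D)$ of graded abelian groups, and $H_{\sltwo}(L)$ is its homology.

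Draw the boxes as parallel strands, and color the regions of the cabled diagram with $0$ and $1$ like a checkerboard, giving the unbounded region color $0$. Let $\chi_i$ be the color of the region to the left of the $i$-th box. We let the variable $u_k$ in the $i$-th factor of $R(L)$ act on that box by
\[
(\e_{n_i,k})^{\chi_i}\,U_k .
\]

\begin{proof}[Proof of Theorem \ref{thm-link}]
These chain maps commute, so $C(D)$ is a complex of $R(L)$-modules. By Theorem \ref{thm-formula}, it is generated as a module by the chain groups obtained by putting the bounded complexes $K_{n_i}$ in the boxes, which have finite total rank. Since $R(L)$ is Noetherian, the homology is finitely generated.

Two marked diagrams of $L$ are related by planar isotopies, framed Reidemeister moves away from the marked points, and moves which carry a marked point through a crossing. Moves of the first two kinds preserve the $\chi_i$ and induce equivalences which commute with all $U_k$. A move of the third kind takes the $i$-th box past a number of strands, one at a time. Each step changes $\chi_i$, and it changes $U_k$ by the sign $\e_{n_i,k}$ up to homotopy, by Lemma \ref{lemma-slide}. It does not affect the other boxes. So each step induces an $R(L)$-linear isomorphism on homology.
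\end{proof}

\begin{remark}
The signs are not normalized in \cite[\S 4.3]{Hog19}, but some such convention is needed. Take the closure of $\sigma_1^2$ with both colors equal to $1$, and let $x_1,x_2$ be dots on the two closing arcs. The homology in the top degree is $\Z[x_1,x_2]/(x_1+x_2,x_1^2)$. Moving one marked point through a crossing replaces $x_2$ by $-x_2$, and this changes the isomorphism class of the bigraded module.
\end{remark}

\section{Appendix: Filtered complexes}\label{sec-appendix}

The following is standard. In our applications the finiteness hypothesis holds because the complexes are bounded above and $u_k$ has negative homological degree for $k\geq2$.

\begin{lemma}\label{lemma-filtered}
Let $C$ and $Z$ be complexes over an additive category.
\begin{enumerate}
\item Suppose $C=\bigoplus_{j\in\Z}C_j$ as a graded object, with finitely many nonzero summands in each homological degree. Suppose $d=d_0+\delta$, where $d_0$ preserves $j$ and $\delta$ strictly increases it (or strictly decreases it). If each $(C_j,d_0)$ is contractible, so is $C$.
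\item If $Z$ is bounded above and $\HOM(Z^j,C)$ is acyclic for each of its terms $Z^j$, then $\HOM(Z,C)$ is acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $h$ be the sum of contractions of the $C_j$. Then $dh+hd=\Id+(\delta h+h\delta)$, and the second term is nilpotent in each homological degree. So $C$ has a null-homotopic automorphism.

For (2), let $f$ be a cycle, and let $j$ be largest such that $f$ is nonzero on $Z^j$. This component of $f$ is a cycle in $\HOM(Z^j,C)$, hence the boundary of some $h_j$. Subtracting the boundary of $h_j$ in $\HOM(Z,C)$ makes $f$ vanish on all $Z^i$ with $i\geq j$. Continuing downward produces a null-homotopy $(h_j)$ of $f$.
\end{proof}

\end{document}
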